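\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\px}{\mathsf x}
\newcommand{\py}{\mathsf y}
\newcommand{\pz}{\mathsf z}
\newcommand{\tB}{\tilde B}
\newcommand{\tC}{\tilde C}
\newcommand{\tX}{\tilde X}

\begin{document}
\title{The spectrum of a limit algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subalgebra of an AF C$^*$-algebra which contains a canonical masa is
described by a topological binary relation, its spectrum. We settle the
question of whether the spectrum is an invariant of the algebra. In
general it is not: one subalgebra of the $2^\infty$-UHF algebra has
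continuum many canonical masas whose spectra are pairwise
non-isomorphic, even as abstract relations. Invariance also fails for
gauge invariant subalgebras of the Cuntz algebra $O_{16}$.

On the other hand, if $A+A^*$ is dense in the enveloping AF algebra, then
any two canonical masas of $A$ are conjugate by an approximately inner
automorphism of $A$. In particular, the spectrum is a complete isometric
isomorphism invariant for arbitrary regular limits of finite dimensional
nest algebras.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Much of what is known about non-self-adjoint subalgebras of groupoid
C$^*$-algebras has been learned from their spectra. A closed algebra
lying between an AF C$^*$-algebra and one of its canonical masas consists
of all the elements supported on some open subset of the AF groupoid
\cite{MS,Pow}. Hopenwasser and Peters \cite{HP} found that in the Cuntz
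algebra $O_n$ such a description is available exactly when the subalgebra
is gauge invariant, and they used it to study analytic, triangular and
nest subalgebras. Their theorem has since been extended to graph algebras
\cite{HPP} and to wider classes of \'etale groupoids \cite{LQH}.

In all of this work the masa is fixed in advance. To classify algebras by
their spectra one must know that the spectrum belongs to the algebra
itself. If two limit algebras are isometrically isomorphic, are their
spectra isomorphic? Is the canonical masa of a limit algebra unique up to
an automorphism? These questions go back to Power's monograph \cite{Pow}.
The answers are affirmative at two extremes. A triangular algebra $A$ has
only one canonical masa, namely $A\cap A^*$, while the canonical masas of
an AF C$^*$-algebra are conjugate by approximately inner automorphisms
\cite{Kr,Pow}. Donsig and Power \cite{DP} showed that approximately inner
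conjugacy can fail in between. Haworth and Power \cite{HaP} gave a
criterion for it in terms of factorizations of regular embeddings, and
Hopenwasser and Power \cite{HoP} classified limits of nest algebras under
order conserving embeddings. To our knowledge the invariance of the
spectrum has remained undecided, both in general and for limits of nest
algebras. We decide both cases.

After a review of the spectrum in section~\ref{S:review}, we construct in
section~\ref{S:magic} a limit algebra with two canonical masas whose
spectra are not isomorphic. Topology plays no part in the distinction:
one spectrum contains a certain sixteen point partial order and the other
does not (Theorem~\ref{T:two}). Tensor products then give an algebra with
continuum many spectra (Theorem~\ref{T:cont}). In section~\ref{S:cuntz}
we combine the example with the contractive extensions of \cite{HP} to
obtain the same phenomenon in $O_{16}$.

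The source of the example is the magic square of Mermin and Peres
\cite{Me,Pe}, which was used in \cite{AMR} to produce non-isomorphic
graphs that are quantum isomorphic. The idea of interlacing two regular
systems by irregular embeddings comes from \cite{DP,HaP}. There is also a
precedent in subfactor theory, where different group-subgroup pairs can
give the same subfactor \cite{KS,Iz}.

Section~\ref{S:dirichlet} treats Dirichlet algebras, those for which
$A+A^*$ is dense. This class contains the AF C$^*$-algebras, their
strongly maximal triangular and analytic subalgebras, and all regular
limits of finite dimensional nest algebras. Theorem~\ref{T:unique} shows
that here the canonical masa is unique up to an approximately inner
automorphism. No condition beyond regularity is placed on the embeddings,
and the number of blocks may be unbounded.

We end the introduction with some conventions. Algebras and embeddings
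are unital, and subalgebras are norm closed. A $G$-\emph{set} in a
groupoid is a set on which the range and domain maps are one-to-one. Two
relations are \emph{abstractly isomorphic} if some bijection of the
underlying sets carries one onto the other. A prime on an algebra denotes
its commutant.

\section{Review of the spectrum}\label{S:review}

The material in this section can be found in \cite{Pow} and \cite{MS}.
Let $B$ be an AF C$^*$-algebra. Choose finite dimensional
C$^*$-subalgebras $B_1\subseteq B_2\subseteq\cdots$ with dense union, and
matrix units for them such that each matrix unit of $B_k$ is a sum of
matrix units of $B_{k+1}$. Let $C_k$ be the diagonal of $B_k$. The closed
union $C$ of the $C_k$ is a masa in $B$, and masas which arise in this
way are called \emph{canonical}.

\begin{definition}
A (regular) \emph{limit algebra} is a subalgebra $A$ of an AF
C$^*$-algebra $B$ which generates $B$ as a C$^*$-algebra and contains a
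canonical masa of $B$. Each such masa is a \emph{canonical masa of} $A$.
\end{definition}

These are the direct limits of digraph algebras under regular
$*$-extendible embeddings. By a theorem of Pitts \cite{Pi}, an isometric
isomorphism between limit algebras extends to a $*$-isomorphism of the
C$^*$-algebras which they generate. It therefore carries canonical masas
to canonical masas.

Write $C=C(X)$. The matrix units induce partial homeomorphisms of $X$,
whose graphs form a basis of compact open $G$-sets for an equivalence
relation $R$, and $B=C^*(R)$. We regard elements of $B$ as continuous
functions on $R$. The characteristic function $w$ of a compact open
$G$-set will be called a \emph{standard} partial isometry. There are
countably many of these, and each is a sum of matrix units of some $B_k$.
We also write $x\mapsto w(x)$ for the associated partial homeomorphism.

For $x\in X$, let $H_x$ be the $\ell^2$-space of the orbit of $x$. The
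representation $\pi_x$ of $B$ on $H_x$ is given by
$\langle\pi_x(b)\delta_z,\delta_y\rangle=b(y,z)$, so that
$\pi_x(w)\delta_z=\delta_{w(z)}$. For $b\in B$, the sum $\sum ebe$ over
the minimal projections $e$ of $C_k$ converges in norm, as $k\to\infty$,
to the function $x\mapsto b(x,x)$. Consequently
\begin{equation}\label{E:excise}
\|ebe-b(x,x)e\|\to0
\end{equation}
as $e$ decreases through the clopen neighborhoods of $x$, and evaluation
at $x$ has a unique extension from $C$ to a state of $B$.

By the spectral theorem for bimodules, a closed $C$-bimodule $A\subseteq
B$ is the closed span of the matrix units which it contains. The union
$P$ of their supports is the \emph{spectrum} $\sigma(A,C)$, and $A$ is
the set $A(P)$ of all elements of $B$ which vanish off $P$. If $A$ is an
algebra containing $C$, then $P$ is reflexive and transitive, and
$\Delta=A\cap A^*$ has spectrum $P\cap P^{-1}$.

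\begin{definition}
The equivalence classes of $P\cap P^{-1}$ are called \emph{blocks}. The
blocks in an orbit of $R$ are partially ordered by $P$; they form the
\emph{block poset} of that orbit.
\end{definition}

Since $A$ generates $B$, the orbits are the connected components of the
relation $P$. Hence an abstract isomorphism of spectra matches orbits
with orbits and preserves their block posets.

\section{The magic square algebra}\label{S:magic}

Let $\px,\py,\pz$ be the Pauli matrices. To each cell $g$ of a $3\times3$
grid assign a self-adjoint unitary $u_g\in M_4$ as follows:
\[
\begin{array}{ccc}
\px\otimes1 & 1\otimes\px & \px\otimes\px\\
1\otimes\pz & \pz\otimes1 & \pz\otimes\pz\\
\px\otimes\pz & \pz\otimes\px & \py\otimes\py
\end{array}
\]
A \emph{line} is a row or a column. Any two of the $u_g$ commute or
anticommute, and those on a common line $L$ commute. Their product is
$\varepsilon(L)I$, where $\varepsilon(L)=-1$ for the last column and
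$\varepsilon(L)=1$ for the other five lines.

Let $\Sigma$ be the poset, under inclusion, which consists of the empty
set, the nine single cells and the six lines. It has sixteen elements. On
the UHF algebra $M=\bigotimes_1^\infty M_4$ consider the automorphisms
$\alpha_g=\bigotimes\Ad u_g$. For $s\in\Sigma$, let $M^s$ be the algebra
of elements fixed by $\alpha_g$ for all $g\in s$. With the matrix units
$e_{st}$ of $M_{16}$ indexed by $\Sigma$, put
\begin{equation}\label{E:A}
B=M_{16}\otimes M,\qquad A=\sum_{s\subseteq t}e_{st}\otimes M^s .
\end{equation}
Since $M^t\subseteq M^s$ when $s\subseteq t$, $A$ is a closed subalgebra
of the $2^\infty$-UHF algebra $B$. It contains the entire row indexed by
$\emptyset$, so it generates $B$.

The masas come from grouping the factors of $M$ in pairs, which can be
done in two ways. Let $\Lambda$ be the group of $\pm1$-valued functions
on the grid whose product along every line is $1$. The nine matrices
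$u_g\otimes u_g$ commute, and their product along every line is $I$, so
their joint eigenvalues lie in $\Lambda$. An element $\lambda\in\Lambda$
is determined by its values on the four upper left cells. Its eigenspace
is therefore the range of
$\prod\frac12(I+\lambda(g)u_g\otimes u_g)$, the product being over those
four cells. This projection has trace one, because every non-empty
product of distinct $u_g$ from these cells has trace zero. Thus
$\bbC^4\otimes\bbC^4$ has an orthonormal basis
$\{\beta_\lambda\}_{\lambda\in\Lambda}$ with
\[
(u_g\otimes u_g)\beta_\lambda=\lambda(g)\beta_\lambda .
\]

Fix $k\in\{0,1\}$. Let $F_k$ be the set of pairs $(s,\phi)$, where
$s\in\Sigma$ and $\phi\colon s\to\{\pm1\}$, subject to the condition
\[
\prod_{g\in s}\phi(g)=\varepsilon(s)^k\qquad\text{if $s$ is a line.}
\]
Order $F_k$ by extension of functions. The group $\Lambda$ acts on $F_k$
by multiplication. This action preserves the order, and it is transitive
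on the pairs with any given $s$.

For each $s\in\Sigma$ choose an orthonormal basis of
$(\bbC^4)^{\otimes k}$ consisting of joint eigenvectors for the matrices
$u_g^{\otimes k}$, $g\in s$. (When $k=0$ the space is $\bbC$ and these
matrices equal $1$.) Together these give a basis $I_k$ of
$\bbC^\Sigma\otimes(\bbC^4)^{\otimes k}$. Each $i\in I_k$ has a label
$f(i)=(s,\phi)\in F_k$, where $\phi$ lists the eigenvalues. Now write
\begin{equation}\label{E:group}
B=(M_{16}\otimes M_4^{\otimes k})\otimes(M_4\otimes M_4)
\otimes(M_4\otimes M_4)\otimes\cdots .
\end{equation}
Use the basis $I_k$ in the first bracket and the basis
$\{\beta_\lambda\}$ in all the others. The resulting diagonal $C^{(k)}$
is a canonical masa of $B$. Its groupoid $R_k$ is tail equivalence on the
space of sequences
$x=(x_0,x_1,x_2,\dots)\in I_k\times\Lambda\times\Lambda\times\cdots$.

\begin{proposition}\label{P:blocks}
For $k=0,1$, the masa $C^{(k)}$ is contained in $A$, and every orbit of
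$P_k=\sigma(A,C^{(k)})$ has block poset isomorphic to $F_k$.
\end{proposition}

\begin{proof}
Consider the matrix unit which takes the basis vector indexed by
$(y_0,\dots,y_N)$ to the one indexed by $(x_0,\dots,x_N)$. Let
$f(x_0)=(s,\phi)$ and $f(y_0)=(t,\psi)$. The matrix unit has the form
$e_{st}\otimes a$. If $g\in s\cap t$, then
\[
\alpha_g(a)=\phi(g)\psi(g)\prod_{j=1}^N x_j(g)y_j(g)\cdot a .
\]
So the matrix unit belongs to $A$ if, and only if, $s\subseteq t$ and
this scalar is $1$ for every $g\in s$. In particular, the diagonal matrix
units belong to $A$. In terms of the cocycle
$c(x,y)=\prod_{j\ge1}x_jy_j\in\Lambda$ on $R_k$, we have
\[
P_k=\{(x,y)\in R_k\mid f(x_0)\le c(x,y)f(y_0)\}.
\]
Fix a point $z$ in an orbit, and put $m(x)=c(z,x)f(x_0)$ for $x$ in that
orbit. Then $(x,y)\in P_k$ if, and only if, $m(x)\le m(y)$. By varying
$x_0$ and $x_1$ we see that $m$ maps the orbit onto $F_k$.
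\end{proof}

\begin{proposition}\label{P:embed}
$\Sigma$ is isomorphic to a subposet of $F_0$, but not to a subposet of
$F_1$.
\end{proposition}

\begin{proof}
The pairs $(s,1)$ form a copy of $\Sigma$ in $F_0$. Suppose that
$\iota\colon\Sigma\to F_1$ is an order embedding, and let $p(s)$ be the
first coordinate of $\iota(s)$. Every element of $\Sigma$ lies in a three
element chain and $F_1$ has no longer chain, so $p$ takes cells to cells
and lines to lines. Exactly three signed cells lie below a signed line,
one over each of its cells. Hence $p$ maps the cells of each line $L$
bijectively onto those of $p(L)$. Also, $p$ is at most two-to-one on
cells.

We claim that $p$ is one-to-one on cells. Two cells with the same image
are not collinear, so if the claim fails we may renumber so that
$p(1,1)=p(2,2)$. The images of row 1 and column 2 then share two cells
and so coincide; hence $p(1,3)=p(3,2)$. Likewise, row 2 and column 1 give
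$p(2,3)=p(3,1)$. Each of the three pairs formed from $p(1,1)$, $p(1,3)$,
$p(2,3)$ now consists of two distinct cells in the image of a row, a
different row for each pair. Three pairwise collinear cells of a grid lie
on a line, so all three rows have the same image. This is impossible for
a map which is at most two-to-one.

Thus $p$ permutes the cells, and hence the lines. The signs supplied by
$\iota$ define a function on the grid whose product along each line $L$
is $\varepsilon(L)$. The product of its nine values is $1$ when computed
by rows and $-1$ when computed by columns, a contradiction.
\end{proof}

\begin{theorem}\label{T:two}
The limit algebra $A$ in \eqref{E:A} has two canonical masas whose
spectra are not abstractly isomorphic. In particular, no isometric
automorphism of $A$ carries one of these masas onto the other.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:embed}, $F_0$ and $F_1$ are not isomorphic, so
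Proposition~\ref{P:blocks} gives the first assertion. An isometric
automorphism taking $C^{(0)}$ to $C^{(1)}$ would extend to $B$ and
preserve normalizers, and so would induce an isomorphism of $P_0$ onto
$P_1$.
\end{proof}

\begin{remark}
The algebras $A\cap(M_{16}\otimes M_4^{\otimes n})$ form a single
increasing chain of digraph algebras. The even terms form a regular
system for $C^{(0)}$ and the odd terms form a regular system for
$C^{(1)}$. So the spectrum is not even an invariant of the algebraic
direct limit.
\end{remark}

A separable algebra has at most continuum many closed subalgebras, so the
cardinal in the next theorem cannot be increased.

\begin{theorem}\label{T:cont}
There is a limit algebra which generates the $2^\infty$-UHF algebra and
has continuum many canonical masas, no two of which have abstractly
isomorphic spectra.
\end{theorem}

\begin{proof}
For $j\ge5$, enlarge the index set $\Sigma$ by a set $T_j$ of $2^j-16$
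new elements, and let
\[
A^j=A+\sum_{t\in T_j}(e_{\emptyset t}\otimes M+e_{tt}\otimes M)
\subseteq M_{2^j}\otimes M .
\]
Extend $I_k$ by any orthonormal bases at the new indices. The proof of
Proposition~\ref{P:blocks} gives two canonical masas of $A^j$, with block
posets $F_k\cup T_j$, $k=0,1$. Here each element of $T_j$ lies above the
least element and is comparable with nothing else.

The infinite tensor product $\bigotimes_{j\ge5}A^j$ generates a
$2^\infty$-UHF algebra. For each sequence $\omega=(\omega_j)$ of zeros
and ones, the tensor product of the corresponding masas is a canonical
masa. The block poset of an orbit consists of all sequences in
$\prod_j(F_{\omega_j}\cup T_j)$ which agree with some fixed sequence in
all but finitely many places. Some of these posets have a least element,
and every one which does is the poset $F^\omega$ of sequences that are
eventually least. It suffices to recover $\omega$ from $F^\omega$.

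Call an element an atom if it covers the least element. Join two atoms
when they have no common upper bound. Atoms from different factors are
never joined, while an element of $T_j$ is joined to every other atom of
the $j^{\text{th}}$ factor. So the components of this graph correspond to
the factors, and the $j^{\text{th}}$ is recognized by its size, $2^j+2$.
The elements which dominate no atom outside this component form a copy of
$F_{\omega_j}\cup T_j$. Deleting the atoms which are maximal in this copy
leaves $F_{\omega_j}$, and this determines $\omega_j$.
\end{proof}

\section{Subalgebras of the Cuntz algebra}\label{S:cuntz}

We use the notation of \cite{HP}. The Cuntz algebra $O_n$, with
generators $S_1,\dots,S_n$, is the C$^*$-algebra of a groupoid $G_n$ of
triples $(x,j,y)$. The triples of degree $j=0$ form the groupoid
$P_{UHF}$ of the canonical UHF subalgebra. If $Q\subseteq P_{UHF}$ is
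open, reflexive and transitive, let
\[
Q_+=Q\cup\{(x,j,y)\in G_n\mid j>0\}.
\]
By \cite[Theorem 1]{HP}, the contractive extension $A(Q_+)$ is the closed
span of $A(Q)$ and the positive spectral subspaces of the gauge action.
It contains the generators of $O_n$. The set $Q_+$ is a category under
the groupoid multiplication, and this is the only structure on it which
the next theorem uses.

\begin{theorem}\label{T:cuntz}
There are contractive extensions $A(Q^0_+)$ and $A(Q^1_+)$ in $O_{16}$
which are conjugate by an automorphism of $O_{16}$ commuting with the
gauge action, although $Q^0_+$ and $Q^1_+$ are not isomorphic as
categories.
\end{theorem}

\begin{proof}
Identify $M_{16}$ with $M_4\otimes M_4$, and hence the algebra $B$ of
\eqref{E:A} with the canonical UHF subalgebra of $O_{16}$, so that
$S_iaS_j^*=e_{ij}\otimes a$. For $k=0,1$, let $\theta_k$ be the product
automorphism of $B$ which changes the usual basis in each bracket of
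\eqref{E:group} to the basis chosen there. We use the same change of
basis in every bracket after the first. Then $\theta_k$ maps the natural
diagonal onto $C^{(k)}$, so $\theta_k^{-1}(A)=A(Q^k)$ for a subset $Q^k$
of $P_{UHF}$ isomorphic to $P_k$.

Under the identification $B=M_{16}\otimes B$, the product automorphisms
$\theta_k$ and $\id\otimes\theta_k$ differ only in the first two
brackets. Hence $\theta_k=\Ad w\circ(\id\otimes\theta_k)$ for some
unitary $w\in B$. Let $\eta_k$ be the endomorphism of $O_{16}$ with
$\eta_k(S_i)=wS_i$. It commutes with the gauge action, and on $B$ it
satisfies $\eta_k=\Ad w\circ(\id\otimes\eta_k)$. Induction on the number
of tensor factors shows that $\eta_k$ extends $\theta_k$. The range of
$\eta_k$ therefore contains $w$, and so contains each $S_i$. As $O_{16}$
is simple, $\eta_k$ is an automorphism. Now $\eta_1^{-1}\eta_0$ carries
$A(Q^0_+)$ onto $A(Q^1_+)$.

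By Theorem~\ref{T:two}, it remains only to recover $Q=Q^k$ from the
category $Q_+$. Let $Y$ be the set of units which lie in the least block
of their $P_{UHF}$-orbit. We claim that $y\in Y$ if, and only if,
whenever $\gamma_1,\gamma_2\in Q_+$ have the same range and $\gamma_1$
has domain $y$, one of them is a left factor of the other in $Q_+$.
Indeed, if $y\in Y$, then every element of $G_{16}$ with range $y$ lies
in $Q_+\cup Q_+^{-1}$. If $y\notin Y$, choose $z$ in its $P_{UHF}$-orbit
which is incomparable with $y$, and consider a pair $(x,1,y)$, $(x,1,z)$.

Finally, an element of $Q_+$ has positive degree if, and only if, it has
a left factor which is not invertible in $Q_+$ and has domain in $Y$. For
if $j>0$, then $(x,j,z)=(x,j,y)(y,0,z)$ for a suitable $y\in Y$. On the
other hand, a factor of an element of $Q$ lies in $Q$, and an element of
$Q$ with domain in $Y$ is invertible.
\end{proof}

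\section{Dirichlet limit algebras}\label{S:dirichlet}

\begin{definition}
A limit algebra $A\subseteq B$ is \emph{Dirichlet} if $A+A^*$ is dense in
$B$.
\end{definition}

By the spectral theorem for bimodules, this means that $P\cup P^{-1}=R$,
whichever canonical masa is used. Equivalently, all the block posets are
totally ordered.

Throughout this section $A$ is a Dirichlet limit algebra,
$\Delta=A\cap A^*$, and $C$ and $\tC$ are canonical masas of $A$. Both
are contained in $\Delta$. Objects which belong to the second masa carry
a tilde. We reserve $x,y$ for points of $X$ and $t$ for points of $\tX$,
so that $\pi_x$ and $\pi_t$ are the two kinds of orbit representation.

The commutant $Z_x=\pi_x(\Delta)'$ is the algebra of bounded functions on
the orbit of $x$ which are constant on blocks. Let $E_x\in Z_x$ be the
projection onto the block of $x$, and define $Z_t$ and $E_t$ in the same
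way. If $v$ is standard for $C$, then $\pi_x(v)Z_x\pi_x(v)^*$ consists of
diagonal operators, so it commutes with $Z_x$. The main task is to prove
the same relation in the representations $\pi_t$, which need not be
equivalent to any $\pi_x$.

In any representation of $B$, we write $1_K$ for the spectral projection
of $\tC$ associated with a Borel set $K\subseteq\tX$. We omit the name of
a representation when it is clear from the context.

\begin{proposition}\label{P:orth}
Let $w$ be standard for $\tC$. Let $K$ be a closed subset of its domain
such that $w(t)$ and $t$ lie in different blocks for every $t\in K$. Then
$E_xw1_KE_x=0$ on $H_x$ for every $x\in X$.
\end{proposition}

\begin{proof}
First observe that, for every representation $\pi$ and every $b\in B$,
\begin{equation}\label{E:borel}
\|1_K\pi(b)\|\le\sup_{t\in\tX}\|1_K\pi_t(b)\|.
\end{equation}
It suffices to check this for $b\in\tB_m$. The algebra generated by
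$\tB_m$ and $\tC$ is a finite direct sum of matrix algebras over
commutative C$^*$-algebras. Its representations extend to matrices of
bounded Borel functions. The norm of such a matrix is the supremum of the
norms of its point evaluations, and these evaluations are
subrepresentations of the $\pi_t$. This proves \eqref{E:borel}.

If the proposition fails, there are unit vectors $\xi,\eta\in E_xH_x$
with $1_K\xi=\xi$ and $\lambda=\langle w\xi,\eta\rangle\ne0$. Since
$\Delta$ acts irreducibly on $E_xH_x$, Kadison's transitivity theorem
gives unitaries $u_1,u_2\in\Delta$ with $u_1\delta_x=\xi$ and
$u_2\delta_x=\eta$. Apply \eqref{E:excise} to $u_2^*wu_1$ and conjugate
by $u_1$. We obtain a projection $e\in\Delta$ and a unitary
$d=u_1u_2^*\in\Delta$ such that
\[
e\xi=\xi\qquad\text{and}\qquad\|edwe-\lambda e\|\le|\lambda|/2 .
\]
Now let $t\in\tX$ and $\zeta\in eE_tH_t$. The projection $E_t$ commutes
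with $e$ and $d$, and $E_tw1_KE_t=0$ by hypothesis. Hence
\[
\tfrac12|\lambda|\,\|\zeta\|\le\|E_tw\zeta\|\le\|(1-1_K)\zeta\|.
\]
Both $e$ and $1_K$ are reduced by the blocks, so
$\|1_K\pi_t(e)\|^2\le1-|\lambda|^2/4$ for every $t$. But
$1_K\pi_x(e)\xi=\xi$, which contradicts \eqref{E:borel}.
\end{proof}

Let $\nu_x$ be the probability measure on $\tX$ obtained by restricting
the state $b\mapsto b(x,x)$ to $\tC$. Say that $t\in\tX$ is \emph{good}
if $\pi_t(v)E_t\pi_t(v)^*$ commutes with $Z_t$ for every $v$ which is
standard for $C$.

\begin{proposition}\label{P:ae}
For each $x\in X$, $\nu_x$-almost every point of $\tX$ is good.
\end{proposition}

\begin{proof}
Enumerate the block projections on $H_x$ as $E_1,E_2,\dots$, without
regard to their order. For $t$ in the support of $\nu_x$, let $e_m(t)$ be
the minimal projection of $\tC_m$ which contains $t$. Let $\omega_t$ be a
weak$^*$ cluster point, as $m\to\infty$, of the states on the bounded
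operators on $H_x$ given by the normalized vectors $e_m(t)\delta_x$. Then
$\omega_t(E_x)=1$, and $\omega_t$ restricts to evaluation at $t$ on
$\tC$.

Suppose that an operator $a$ commutes with $\pi_x(\tC)$. By the
martingale convergence theorem, $\omega_t(a)$ agrees almost everywhere
with the density of the measure
$K\mapsto\langle a1_K\delta_x,\delta_x\rangle$ with respect to $\nu_x$.
This applies to the countably many projections
\[
E_n^w=w^*E_nw\qquad(w\text{ standard for }\tC)
\]
and to their products. We deduce that, for almost every $t$ and all
standard $w,w_1,w_2$ defined at $t$,
\begin{gather}
\sum_n\omega_t(E_n^w)=1,\label{E:tight}\\
\omega_t(E_n^{w_1}E_n^{w_2})=0\quad\text{if $w_1(t)$, $w_2(t)$ lie in
different blocks.}\label{E:orth}
\end{gather}
The first equation holds because $\sum_nE_n^w=w^*w$ strongly. For the
second, the set $K$ of all $t$ for which $w_1(t)$ and $w_2(t)$ are
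defined and lie in different blocks is closed. Proposition~\ref{P:orth},
applied to $w_1w_2^*$ and $w_2(K)$, gives $E_n^{w_1}E_n^{w_2}1_K=0$.

Fix such a $t$, and let $(\rho,\Omega)$ be the GNS representation and
cyclic vector of $\omega_t$. By the uniqueness of state extensions, we
may identify the cyclic subspace for $B$ generated by $\Omega$ with
$H_t$, in such a way that $\rho(w)\Omega=\delta_{w(t)}$. Compression of
$\rho$ to this subspace is a unital completely positive map $\Psi$ with
$\Psi\circ\pi_x=\pi_t$. In particular, $\pi_x(B)$ lies in its
multiplicative domain. Therefore $h_n=\Psi(E_n)$ commutes with
$\pi_t(\Delta)$. So $h_n$ is the function in $Z_t$ given by
\[
h_n(w(t))=\omega_t(E_n^w).
\]
Since $\rho(E_x)\Omega=\Omega$, equation \eqref{E:orth} with $w_2=1$
shows that $\Psi(E_x)=E_t$. This is a projection, so $E_x$ also lies in
the multiplicative domain of $\Psi$. If $v$ is standard for $C$, then
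$vE_xv^*$ commutes with every $E_n$. Applying $\Psi$, we find that
$\pi_t(v)E_t\pi_t(v)^*$ commutes with every $h_n$.

It remains to show that the $h_n$ separate the blocks in the orbit of
$t$, for they then generate $Z_t$ as a von Neumann algebra. Suppose that
$w_1(t)$ and $w_2(t)$ lie in different blocks and that every $h_n$ takes
the same value at these two points. Because $A$ is Dirichlet, we may
assume that $(w_1(t),w_2(t))$ lies in the spectrum. After restricting
$w_1$ and $w_2$ to a small common domain, we have $w_1w_2^*\in A$.

Let $q\in Z_x$ be the projection onto an initial segment of blocks. It is
invariant under $A$, and so under $w_1w_2^*$. Hence the projections
$w_i^*qw_i$ satisfy
\begin{equation}\label{E:order}
w_2^*qw_2\le w_1^*qw_1 .
\end{equation}
We have $\omega_t(w_i^*qw_i)\ge\sum_{E_n\le q}h_n(w_i(t))$, and similarly
for $1-q$. By \eqref{E:tight}, these inequalities are equalities. Thus
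$\omega_t$ takes the same value on the two sides of \eqref{E:order}, and
so $\rho(w_1^*qw_1)\Omega=\rho(w_2^*qw_2)\Omega$. Each $E_n$ is the
difference of two such projections $q$, whence
\[
\rho(E_n^{w_1})\Omega=\rho(E_n^{w_2})\Omega\qquad\text{for all }n.
\]
By \eqref{E:orth} these two vectors are also orthogonal. So they vanish
for every $n$, contrary to \eqref{E:tight}.
\end{proof}

Density of the good points would not suffice for the next step, since two
blocks which are distinct at $t$ may be merged at most nearby points. We
need good points at which a prescribed finite pattern of blocks is
reproduced exactly.

Some notation will help. Given $t$ and $m$, let $w_1,\dots,w_r$ be the
matrix units of $\tB_m$ with initial projection $e_m(t)$. Let $H_{t,m}$
be the span of the vectors $\delta_{w_i(t)}$. This subspace reduces both
$\tB_m$ and $Z_t$, and one summand of $\tB_m$ acts on it as a full matrix
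algebra. The subspaces $H_{t,m}$ increase with $m$ and have dense union
in $H_t$.

\begin{proposition}\label{P:commute}
If $v$ is standard for $C$, then $\pi_t(v)Z_t\pi_t(v)^*$ commutes with
$Z_t$ for every $t\in\tX$.
\end{proposition}

\begin{proof}
Fix $t_0\in\tX$ and $m$, and let $w_1,\dots,w_r$ be as above for $t_0$.
Restrict the $w_i$ to a clopen neighborhood $U$ of $t_0$ so small that
any two of them which take $t_0$ into the same block do the same at every
point of $U$. Let $K$ be the set of $t\in U$ at which the partition of
$w_1(t),\dots,w_r(t)$ into blocks is the same as at $t_0$. Then $K$ is
closed. We claim that $\nu_x(K)>0$ for some $x$.

On $H_{t_0}$ consider the diagonal projection
\[
p=\prod_{i=1}^r w_i^*E_{w_i(t_0)}w_i .
\]
It fixes $\delta_{t_0}$, and $p\le1_K$. Replacing the $w_i$ by close
approximants from some $B_k$, we obtain an operator within $1/4$ of $p$.
This operator commutes with $C\cap B_k'$, because $C\subseteq\Delta$
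commutes with the block projections. Let $l\ge k$ and let $c$ run over
the minimal projections of $C_l\cap B_k'$. For any projection $f\in\tC$
whose support contains $K$, we get
\[
\Bigl\|\sum_c cfc\Bigr\|\ge\Bigl\|\sum_c cpc\Bigr\|\ge\tfrac12 .
\]
Let $e$ run over the minimal projections of $C_k$, of which there are
$N$, say. The inequality $a\le N\sum_e eae$ for $a\ge0$ gives
$\|\sum_{e,c}ecfce\|\ge1/(2N)$. The non-zero products $ec$ are exactly
the minimal projections of $C_l$. Letting $l\to\infty$, we conclude that
the closed set
\[
\{x\in X\mid f(x,x)\ge1/(2N)\}
\]
is non-empty. The number $N$ does not depend on $f$, and these sets
decrease with $f$. At a point $x$ of their intersection,
$\nu_x(K)\ge1/(2N)$. This proves the claim.

By Proposition~\ref{P:ae}, $K$ contains a good point $t$. Let $b$ be a
contraction in $\tB_m$ closest to $v$, and put $\epsilon_m=\|v-b\|$. For
every contraction $z\in Z_t$,
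\[
\|[bE_tb^*,z]\|\le4\epsilon_m .
\]
The unitary $\delta_{w_i(t)}\mapsto\delta_{w_i(t_0)}$ from $H_{t,m}$ to
$H_{t_0,m}$ intertwines the actions of $\tB_m$, matches the blocks, and
takes $\delta_t$ to $\delta_{t_0}$. So for each contraction
$z\in Z_{t_0}$, the restriction of $[vE_{t_0}v^*,z]$ to $H_{t_0,m}$ has
norm at most $8\epsilon_m$. Letting $m\to\infty$ shows that $t_0$ is
good. Thus every point is good, and the proposition follows because $Z_t$
is the weak$^*$ closed span of its block projections.
\end{proof}

We now turn these commutation relations into unitaries. Call a
$*$-homomorphism $B_k\to B$ \emph{standard for} $\tC$ if it takes matrix
units to partial isometries which are standard for $\tC$. Let $\iota_k$
denote the inclusion of $B_k$ in $B$.

\begin{proposition}\label{P:exist}
For every $k$ and every $\epsilon>0$ there are a unitary $u\in\Delta$ and
a homomorphism $\psi\colon B_k\to B$, standard for $\tC$, such that
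$\|\Ad u\circ\iota_k-\psi\|<\epsilon$.
\end{proposition}

\begin{proof}
It suffices to obtain the bound $O(\epsilon)$ for small $\epsilon$, with
constants which depend only on $B_k$. The algebras $\Delta\cap\tB_m$ have
dense union in $\Delta$. By the usual perturbation of matrix units
\cite[\S III.3]{Da}, applied first to $C_k$ within $\Delta$ and then to
the off-diagonal units within $B$, there is a $*$-homomorphism
$\phi\colon B_k\to\tB_m$, for some $m$, such that
$\phi(C_k)\subseteq\Delta$ and $\|\phi-\iota_k\|<\epsilon$.

Fix $t\in\tX$ and work on the finite dimensional space $H=H_{t,m}$. Let
$Z$ be the restriction of $Z_t$ to $H$, and let $\{e_{ij}\}_{i,j\le n}$
be the matrix units of one summand of $B_k$. Since $Z$ commutes with each
$\phi(e_{ii})$, the sets
\[
Z^i=\phi(e_{1i})Z\phi(e_{i1})
\]
are unital abelian $*$-algebras on $\phi(e_{11})H$. By
Proposition~\ref{P:commute}, applied to $v=e_{ji}$, a contraction in
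$Z^i$ and a contraction in $Z^j$ have commutator of norm at most
$8\epsilon$.

We use the following case of Christensen's theorem
\cite[Theorem 4.3]{Ch}. If every contraction in an abelian von Neumann
algebra lies within $\gamma<1/100$ of a second von Neumann algebra, then
a unitary within $150\gamma$ of $1$ conjugates the first algebra into the
second. Starting with $u_1=1$, suppose that unitaries $u_j=1+O(\epsilon)$
have been chosen for $j<i$ so that the algebras $u_jZ^ju_j^*$ commute.
Averaging over their unitary groups in turn moves each contraction of
$Z^i$ by $O(\epsilon)$ into their joint commutant. Christensen's theorem
then supplies $u_i$. In this way we make all $n$ algebras commute.

Do this in every summand, and put
$\phi_t(e_{ij})=\phi(e_{i1})u_i^*u_j\phi(e_{1j})$. This defines a
representation of $B_k$ on $H$ within $O(\epsilon)$ of $\phi$. Choose an
orthonormal basis of joint eigenvectors $\xi$ for the algebras
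$\phi_t(e_{1i})Z\phi_t(e_{i1})=u_iZ^iu_i^*$. The vectors
$\phi_t(e_{i1})\xi$, taken over all summands, form an orthonormal basis
of $H$, and each of them is supported in a single block. Hence some
unitary $u_t$ on $H$ which commutes with $Z$ takes this basis to the
usual one. Then $\psi_t=\Ad u_t\circ\phi_t$ takes matrix units to partial
permutation matrices.

Regard $u_t$ and the values of $\psi_t$ as elements of the summand of
$\tB_m$ which acts on $H$. For a clopen neighborhood
$U\subseteq e_m(t)$ of $t$, the projection $c_t=\sum_iw_i1_Uw_i^*$ lies
in $\tC\cap\tB_m'$. The spectrum of $\Delta$ is open, so
$u_tc_t\in\Delta$ when $U$ is small. Finitely many of these projections
cover $\tX$. Replace them by subprojections in $\tC\cap\tB_m'$ with sum
$1$. Then $u=\sum u_tc_t$ and $\psi=\sum\psi_t(\cdot)c_t$ have the
required properties.
\end{proof}

\begin{proposition}\label{P:discrete}
Let $\psi_1,\psi_2\colon B_k\to B$ be standard for $\tC$, and let
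$N=\dim C_k$. If $\|\Ad u\circ\psi_1-\psi_2\|<1/(2N)$ for some unitary
$u\in\Delta$, then $\psi_2=\Ad w\circ\psi_1$ for a unitary $w\in\Delta$
which is standard for $\tC$.
\end{proposition}

\begin{proof}
After a small change in $u$, we can choose $m$ so that $\tB_m$ contains
$u$ and the ranges of both maps. The algebra $\Delta_m=\Delta\cap\tB_m$
contains $\tC_m$. So it is the direct sum of the corners $z\tB_mz$, where
$z$ runs over its minimal central projections.

Fix a summand of $B_k$, with matrix units $\{e_{ij}\}_{i,j\le n}$. For
each $n$-tuple $\mathbf z=(z_1,\dots,z_n)$ of minimal central projections
of $\Delta_m$, and $a=1,2$, let
\[
p_a(\mathbf z)=\prod_{i=1}^n\psi_a(e_{1i})z_i\psi_a(e_{i1}).
\]
These are projections in $\tC_m$ whose sum over $\mathbf z$ is
$\psi_a(e_{11})$. Since $u$ commutes with each $z_i$, we have
$\|up_1(\mathbf z)u^*-p_2(\mathbf z)\|<1$. Hence there is a standard
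partial isometry $w(\mathbf z)\in\tB_m$ from $p_1(\mathbf z)$ to
$p_2(\mathbf z)$. The element
$\psi_2(e_{i1})w(\mathbf z)\psi_1(e_{1i})$ lies in
$z_i\tB_mz_i\subseteq\Delta$. Let $w$ be the sum of these elements over
all $i$, all $\mathbf z$ and all summands.
\end{proof}

\begin{theorem}\label{T:unique}
Let $C$ and $\tC$ be canonical masas of a Dirichlet limit algebra
$A\subseteq B$. Then there is a $*$-automorphism $\theta$ of $B$ such
that $\theta(A)=A$ and $\theta(C)=\tC$. Moreover, $\theta$ is the
pointwise norm limit of a sequence $\Ad u_n$, where the $u_n$ are
unitaries in $A\cap A^*$.
\end{theorem}

\begin{proof}
Call a map from a finite dimensional subalgebra of $B$ into $B$
\emph{admissible} if it is a limit of maps $\Ad u$ with $u$ unitary in
$\Delta$. Composites of admissible maps are admissible.

Apply Proposition~\ref{P:exist} with $\epsilon$ tending to zero. By
Proposition~\ref{P:discrete}, the resulting standard maps are eventually
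conjugate to one another by unitaries of $\Delta$, so they are eventually
admissible. Thus every $B_k$ has an admissible embedding which is
standard for $\tC$, and whose range therefore lies in some $\tB_m$. All
of this remains true with the two masas interchanged.

Begin with such a map $\psi_1\colon B_{k_1}\to\tB_{m_1}$. Choose an
admissible $\chi_1\colon\tB_{m_1}\to B$ which is standard for $C$. Then
$\chi_1\psi_1$ and $\iota_{k_1}$ are both admissible and standard for
$C$. By Proposition~\ref{P:discrete}, with $C$ in place of $\tC$, we can
adjust $\chi_1$ by a standard unitary in $\Delta$ so that
$\chi_1\psi_1=\iota_{k_1}$. The range of $\chi_1$ lies in some $B_{k_2}$
with $k_2>k_1$. Continuing back and forth, we obtain admissible standard
maps
\[
B_{k_1}\xrightarrow{\psi_1}\tB_{m_1}\xrightarrow{\chi_1}B_{k_2}
\xrightarrow{\psi_2}\tB_{m_2}\xrightarrow{\chi_2}\cdots
\]
with increasing indices, such that the composite of any two consecutive
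maps is the inclusion.

The $\psi_j$ define an automorphism $\theta$ of $B$, and the $\chi_j$
define its inverse. Since the maps are standard, $\theta(C)=\tC$. Since
they are admissible, both $\theta$ and $\theta^{-1}$ are pointwise limits
of conjugations by unitaries in $\Delta$. In particular, both map $A$
into $A$.
\end{proof}

\begin{corollary}
Let $A^1$ and $A^2$ be Dirichlet limit algebras, with any canonical masas
$C^1$ and $C^2$. Then $A^1$ and $A^2$ are isometrically isomorphic if,
and only if, $\sigma(A^1,C^1)$ and $\sigma(A^2,C^2)$ are isomorphic as
topological binary relations. This applies to all regular limits of
direct sums of finite dimensional nest algebras.
\end{corollary}

\begin{proof}
An isometric isomorphism extends to the generated C$^*$-algebras
\cite{Pi}. By Theorem~\ref{T:unique} we may assume that it carries $C^1$
onto $C^2$, and then it induces an isomorphism of spectra. Conversely,
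each groupoid is the union of the open sets $P$ and $P^{-1}$, where $P$
is the spectrum. An isomorphism of spectra therefore extends to the
groupoids, and so gives a $*$-isomorphism which carries $A^1$ onto $A^2$.
\end{proof}

\begin{remark}
The Dirichlet hypothesis was used only in the last part of the proof of
Proposition~\ref{P:ae}, to show that the functions $h_n$ separate blocks.
By Theorem~\ref{T:two}, that step must fail for the magic square algebra.
\end{remark}

\end{document}
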